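\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\HD}{\mathrm{Hdim}}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\pX}{\partial X}
\newcommand{\bX}{\overline X}
\newcommand{\pG}{\Lambda G}
\newcommand{\cG}{\Lambda^{\mathrm c}G}
\newcommand{\ncG}{\Lambda^{\mathrm{nc}}G}
\newcommand{\mG}{\Lambda^{\mathrm m}G}
\newcommand{\uG}{\Lambda^{\mathrm u}G}
\newcommand{\TT}{\mathcal T}
\newcommand{\ep}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\isom}{\operatorname{Isom}}
\newcommand{\gp}[3]{\langle #1,#2\rangle_{#3}}

\begin{document}

\title[Non-conical and Myrberg limit sets]{A short proof of the Mj--Yang theorems on non-conical and Myrberg limit sets}
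\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F67, 30F40, 37D40}
\keywords{Non-conical points, Myrberg points, Hausdorff dimension, amenability}

\begin{abstract}
For a group acting properly on a proper hyperbolic space, we show that the Hausdorff dimension of the non-conical limit set is the infimum over $R$ of the dimension of the set of limit points whose rays eventually stay $R$ away from an orbit. This yields short proofs of the theorems of Mj and Yang that the non-conical limit set has maximal dimension for
\begin{itemize}
\item infinite normal subgroups of infinite index,
\item amenable regular graphs and amenable hyperbolic surfaces,
\item finitely generated geometrically infinite Kleinian groups.
\end{itemize}
The last two items come from one argument, which works in every dimension and uses no model manifolds. The same lemmas prove their theorem on the dimension of the Myrberg limit set.
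\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a group $G$ act properly by isometries on a proper geodesic Gromov hyperbolic space $X$. Fix $o\in X$ and a visual metric on $\pX$ with parameter $\ep$. The \emph{limit set} $\pG$ is the set of accumulation points of $Go$ in $\pX$, and the action is \emph{non-elementary} if $|\pG|>2$. The \emph{critical exponent} $\omega_G$ is the abscissa of convergence of $\sum_{g\in G}e^{-sd(o,go)}$.

Limit points are sorted by the behavior of geodesic rays in $X/G$. Let $\sigma$ be a ray ending at $\xi\in\pG$. If $d(\sigma(t),Go)\to\infty$, then $\xi$ is \emph{non-conical}; otherwise it is \emph{conical}. It is \emph{uniformly conical} if $d(\sigma(t),Go)$ is bounded. It is a \emph{Myrberg point} if for all distinct $a,b\in\pG$ there are $g_n\in G$ with $g_no\to a$ and $g_n\xi\to b$. We write $\ncG$, $\cG$, $\uG$ and $\mG$ for these four sets.

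Mj and Yang \cite{MY} computed $\HD(\ncG)$ in four settings and $\HD(\mG)$ in general. Our purpose is to give a short common proof of these five results.

\subsection{Statement of results: escaping geodesics}
For $R\ge0$ put
$$\Lambda_RG=\Big\{\xi\in\pG:\ \liminf_{t\to\infty}d(\sigma(t),Go)\ge R\text{ for some ray $\sigma$ ending at }\xi\Big\}.$$
These sets decrease to $\ncG$. Hausdorff dimension is not continuous along decreasing sequences in general, but here it is.

\begin{thm}\label{thm-formula}
For every proper action as above, $\HD(\ncG)=\inf_{R\ge0}\HD(\Lambda_RG)$.
\end{thm}

We have not found this formula in the literature. Its advantage is that a lower bound for $\HD(\Lambda_RG)$ may come from rays that are \emph{bounded} in $X/G$, and such rays are easy to produce. The first application contains \cite[Theorems 1.3 and 1.4]{MY}.

\begin{thm}\label{thm-normal}
Let $\Gamma$ act properly and non-elementarily on $X$, and let $G$ be an infinite normal subgroup of infinite index. Then
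$$\HD(\ncG)=\HD(\Lambda\Gamma)\ge\omega_G/\ep.$$
In particular $\HD(\ncG)=\HD(\pX)$ if $X/\Gamma$ is a complete finite volume manifold of pinched negative curvature with universal cover $X$.
\end{thm}

\noindent\emph{Amenable quotients.}
On real hyperbolic spaces and on trees we use the usual visual metrics, for which $\ep=1$. We call a hyperbolic manifold or orbifold, or a regular graph, \emph{amenable} if it has infinite volume and Cheeger constant zero.

\begin{thm}\label{thm-amenable}
Suppose that $X/G$ is amenable.
\begin{enumerate}
\item If $X=\Hyp^{m+1}$ with $m\ge1$, then $\HD(\ncG)=m$.
\item If $X$ is a $d$-regular tree with $d\ge3$ and $G$ acts freely, then $\HD(\ncG)=\log(d-1)$.
\end{enumerate}
\end{thm}

The case $m=1$ is \cite[Theorem 1.8]{MY}, which extends a theorem of Fern\'andez and Meli\'an \cite{FM01}. Part (2) is \cite[Theorem 1.9]{MY}. Our hypotheses agree with the conventions of that paper, where a surface of finite area has positive Cheeger constant, and where amenability of graphs is defined for infinite $d$-regular graphs.

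\medskip
\noindent\emph{Hyperbolic 3-manifolds.}
Since Theorem \ref{thm-amenable} is available for $m=2$, we obtain \cite[Theorem 1.5]{MY} in a few lines.

\begin{thm}\label{thm-kleinian}
If $G<\isom(\Hyp^3)$ is discrete, finitely generated and geometrically infinite, then $\HD(\ncG)=2$.
\end{thm}

Before \cite{MY}, partial results under a bounded geometry assumption were due to Bishop--Jones, G\"onye \cite{Gon} and Kapovich--Liu \cite{KL}. The proof in \cite{MY} extracts a geometric limit from the bi-Lipschitz model of a degenerate end, and so rests on tameness and on the model manifold theorem of Brock--Canary--Minsky. We use neither. In their place we quote Sullivan's formula for the bottom of the spectrum, and the theorem of Bishop and Jones \cite{BJ} that the whole limit set has dimension $2$.

\subsection{Statement of results: Myrberg geodesics}
The following is \cite[Theorem 1.10]{MY}.

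\begin{thm}\label{thm-myrberg}
If the action is non-elementary, then
$$\HD(\cG)=\HD(\uG)=\HD(\mG)=\omega_G/\ep.$$
\end{thm}

For $\cG$ and $\uG$ this goes back to Bishop and Jones \cite{BJ}; see \cite{Pau,DSU} for general hyperbolic spaces. The statement on $\mG$ was conjectured by Falk and Matsuzaki \cite{FM20}. Choi \cite{Choi} gave a second proof for Kleinian groups, through Patterson--Sullivan measures of semigroups of divergence type. The extensions in \cite{MY} to Floyd boundaries and mapping class groups are not considered here.

\subsection{Proof ingredients: trees, loops and pruning}
All lower bounds come from trees of points in $X$. The method is that of Bishop and Jones \cite{BJ}: find distinct directions in which a Poincar\'e series diverges, and at each vertex branch in a direction that points away from the root. Building the tree in stages, each repeated many times, is an idea of \cite{FM01} and \cite{MY}. Three observations shorten the rest.

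First, if $\Lambda_RG$ contains many conical points, then a covering argument already gives many geodesic loops far from $o$, and they leave their base point in two different directions. This replaces escaping closed geodesics and the counting of arcs between them. Loops outside a compact set also underlie the entropy at infinity, which Riquelme and Velozo \cite{RV} relate to recurrent rays that diverge on average. To join successive families of loops we make their base points converge in $\pX$; a similar choice of one direction is made in \cite[Section 4]{YY}.

Second, a F{\o}lner set can be pruned until each remaining point sees a quarter of a large sphere inside what remains. This is the familiar argument that a graph of large average degree has a subgraph of large minimum degree \cite[Section 1.2]{Die}. It replaces the isoperimetric minimizers, the co-growth formula and the geometric limits of \cite{MY}.

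Third, no loxodromic elements need to be inserted to reach Myrberg points. It suffices to aim the tree more and more accurately at two fixed Myrberg points.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec-prel} fixes notation and Section \ref{sec-trees} contains the three lemmas used throughout. Theorems \ref{thm-formula} and \ref{thm-normal} are proved in Section \ref{sec-nc}, Theorems \ref{thm-amenable} and \ref{thm-kleinian} in Section \ref{sec-amenable}, and Theorem \ref{thm-myrberg} in Section \ref{sec-myrberg}.

\section{Preliminaries}\label{sec-prel}

We refer to \cite[Chapter III.H]{BH} and \cite{GH} for hyperbolic spaces. Write $\bX=X\cup\pX$, a compact metrizable space, and write $N_r$ for closed $r$-neighborhoods. A set is \emph{$r$-separated} if its distinct points are more than $r$ apart. The Gromov product
$$\gp xyp=\tfrac12\big(d(p,x)+d(p,y)-d(x,y)\big)$$
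is $1$-Lipschitz in $p$ and satisfies $\gp xyp\le d(p,[x,y])$ and $\gp xyp+\gp pyx=d(p,x)$. It is extended to $x,y\in\bX$ as the supremum of $\liminf\gp{x_i}{y_j}p$ over sequences in $X$ tending to $x$ and $y$. Points $y_n\in\bX$ tend to $\xi\in\pX$ exactly when $\gp{y_n}\xi p\to\infty$. We fix $\delta\ge1$ such that, for $p\in X$ and $x,y,z\in\bX$:
\begin{enumerate}
\item[(H1)] $\gp xzp\ge\min\{\gp xyp,\gp yzp\}-\delta$.
\item[(H2)] On geodesics from $p$ to $x$ and to $y$, the points at a common distance $t\le\gp xyp$ from $p$ are within $\delta$ of each other. In particular, triangles in $X$ are $\delta$-slim.
\item[(H3)] Each of two asymptotic rays eventually stays within $\delta$ of the other.
\end{enumerate}
By (H3), $\ncG=\bigcap_R\Lambda_RG$. The visual metric $\rho$ satisfies
\begin{equation}\label{eq-visual}
K^{-1}e^{-\ep\gp\xi\eta p}\le\rho(\xi,\eta)\le Ke^{-\ep\gp\xi\eta p},
\end{equation}
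with $K$ depending on $p$. Hence isometries of $X$ are bi-Lipschitz on $\pX$.

For non-elementary proper actions we use the following standard facts; see \cite{Tuk,DSU}.
\begin{enumerate}
\item[(F1)] $\pG$ is perfect and lies in every non-empty closed $G$-invariant subset of $\pX$.
\item[(F2)] The pairs $(h^+,h^-)$ of attracting and repelling fixed points of loxodromic elements $h\in G$ are dense in $\pG\times\pG$.
\item[(F3)] Any sequence of distinct elements of $G$ has a subsequence that converges to a constant map locally uniformly on $\bX\setminus\{a'\}$, for some $a'\in\pX$.
\end{enumerate}

\section{Hausdorff dimension of ends of trees}\label{sec-trees}

\subsection{The tree lemma}
A \emph{tree in $X$} is a rooted tree whose vertices are labeled by points of $X$; we use the same letter for a vertex and its label. The root $p$ forms generation $0$, and $W(v)$ denotes the set of children of $v$. A \emph{branch} is a sequence $v_0=p,v_1,v_2,\dots$ with $v_{n+1}\in W(v_n)$.

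\begin{lem}\label{lem-tree}
Let $s>0$ and $\delta\le c_0\le c_1\le\cdots$. Let $\TT$ be a tree in $X$ with root $p$. Suppose that each vertex $v$ of generation $n$ comes with a number $\ell(v)\ge4c_{n+1}$, and that
\begin{enumerate}
\item[(T1)] $\ell(v)-c_n\le d(v,w)\le\ell(v)$ and $\gp pwv\le c_n$ for all $w\in W(v)$;
\item[(T2)] $W(v)$ is finite and $11c_{n+1}$-separated, and $|W(v)|\ge e^{s\ell(v)}$;
\item[(T3)] the maximum of $\ell$ over generation $n$ is $o(n)$.
\end{enumerate}
Then every branch $(v_n)$ converges to a point $\xi\in\pX$, and the following hold.
\begin{enumerate}
\item $d(p,v_n)\ge n$ and $\gp{v_n}\xi p\ge d(p,v_n)-2c_n$.
\item There are times $0=t_0<t_1<\cdots$ with $t_n\ge n$ such that every ray $\sigma$ from $p$ to $\xi$ satisfies $\sigma([t_n,t_{n+1}])\subset N_{3\delta}([v_n,v_{n+1}])$.
\item The set $\partial\TT$ of limits of branches has $\HD(\partial\TT)\ge s/\ep$.
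\end{enumerate}
\end{lem}

Note that the constant in (2) does not involve the $c_n$. This is what allows us to control the distance to $Go$ while the $c_n$ grow.

\begin{proof}
In this proof $|x|=d(p,x)$, and unmarked products are based at $p$. For $v$ of generation $n$ and $w\in W(v)$ we have $|w|-|v|=d(v,w)-2\gp pwv$, so
\begin{equation}\label{eq-step}
1\le\ell(v)-3c_n\le|w|-|v|\le\ell(v).
\end{equation}

(1) We use the usual estimate for chains (compare \cite{GH}). Given a branch, put $a_n=\gp p{v_{n+1}}{v_n}\le c_n$ and $t_n=\gp{v_n}{v_{n+1}}{}=|v_n|-a_n$. Then $t_0=0$ and
$$t_{n+1}-t_n=d(v_n,v_{n+1})-a_n-a_{n+1}\ge c_{n+1}\ge\delta.$$
By induction on $j-n$, we get $\gp{v_n}{v_j}{}\ge t_n-\delta$ for all $j>n$: indeed (H1) gives
$$\gp{v_n}{v_j}{}\ge\min\{t_n,\gp{v_{n+1}}{v_j}{}\}-\delta\ge\min\{t_n,t_{n+1}-\delta\}-\delta=t_n-\delta.$$
So $v_n$ converges to some $\xi\in\pX$ with $\gp{v_n}\xi{}\ge t_n-\delta\ge|v_n|-2c_n$. Also $|v_n|\ge t_n\ge n$.

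(2) Any $t\in[t_n,t_{n+1}]$ is within $\delta$ of some $t'\in[t_n,t_{n+1}-\delta]$. Let $u$ be the point of $[p,v_{n+1}]$ with $|u|=t'$. Since $t'\le\gp{v_{n+1}}\xi{}$, (H2) gives $d(\sigma(t'),u)\le\delta$. Since $d(u,v_{n+1})\le|v_{n+1}|-t_n=\gp p{v_n}{v_{n+1}}$, (H2) applied at $v_{n+1}$ puts $u$ within $\delta$ of $[v_n,v_{n+1}]$.

(3) Suppose that two branches, with limits $\xi$ and $\xi'$, pass through distinct children $w$ and $w'$ of a vertex of generation $n$. We claim that
\begin{equation}\label{eq-split}
\gp\xi{\xi'}{}<|w|.
\end{equation}
Write $c=c_{n+1}$. If the claim fails, then (1) and two uses of (H1) give $\gp w{w'}{}\ge\min\{|w|,|w'|\}-4c$. By \eqref{eq-step}, $|w|$ and $|w'|$ differ by at most $3c$. Hence $d(w,w')=|w|+|w'|-2\gp w{w'}{}\le11c$, contrary to (T2).

Choose a random branch by picking a child uniformly at each step, and let $\mu$ be the law of its limit. (The limit depends continuously on the branch, by (1) and (H1).) Fix a branch $(v_n)$ with limit $\xi$. Given $t>0$, choose $n$ with $|v_n|\le t<|v_{n+1}|$. By \eqref{eq-split}, a branch whose limit $\xi'$ has $\gp\xi{\xi'}{}\ge t$ must begin with $v_0,\dots,v_n$. So by (T2) and \eqref{eq-step},
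$$\mu\{\xi':\gp\xi{\xi'}{}\ge t\}\le\prod_{j<n}|W(v_j)|^{-1}\le e^{-s|v_n|}\le e^{-s(t-\ell(v_n))}.$$
As $n\le t$, (T3) shows that $\ell(v_n)=o(t)$, uniformly over branches. By \eqref{eq-visual}, every Borel set of diameter $r$ therefore has measure at most $r^{s/\ep-o(1)}$ as $r\to0$. The mass distribution principle gives (3).
\end{proof}

To arrange (T3) we move through the stages of a construction slowly. Given numbers $M_1,M_2,\dots$, call $k(n)$ a \emph{slow sequence} for $(M_k)$ if
$$k(0)=1,\qquad k(n+1)-k(n)\in\{0,1\},\qquad k(n)\to\infty,\qquad M_{k(n)}=o(n).$$
One always exists: pass from $k$ to $k+1$ only once $n\ge M_{k+1}^2$.

\subsection{Divergence points}
Let $P$ be a subset of a single $G$-orbit in $X$, and let $s>0$.

\begin{defn}
A point $\zeta\in\pX$ is an \emph{$s$-divergence point} of $P$ if $\sum_{y\in P\cap U}e^{-sd(o,y)}=\infty$ for every neighborhood $U$ of $\zeta$ in $\bX$. We write $\Lambda^{\mathrm c}P$ for the set of endpoints of rays that pass within a bounded distance of infinitely many points of $P$.
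\end{defn}

\begin{lem}\label{lem-cover}
If $\HD(\Lambda^{\mathrm c}P)>s/\ep$, then $P$ has at least two $s$-divergence points.
\end{lem}

\begin{proof}
For $y\in P$ and $r\in\mathbb N$, let $S_r(y)=\{\xi\in\pX:\gp y\xi o\ge d(o,y)-r\}$. By (H1) and \eqref{eq-visual}, it has diameter at most $C_re^{-\ep d(o,y)}$. Each $\xi\in\Lambda^{\mathrm c}P$ lies, for some $r$, in $S_r(y)$ for infinitely many $y\in P$, and these $y$ tend to $\xi$.

Let $U\subset\bX$ be open with $\sum_{y\in P\cap U}e^{-sd(o,y)}<\infty$. For each $r$, the tails of this series show that the points lying in $S_r(y)$ for infinitely many $y\in P\cap U$ form a null set for the $(s/\ep)$-dimensional Hausdorff measure. Thus $U\cap\Lambda^{\mathrm c}P$ is null. Countably many such $U$ cover all points of $\pX$ that are not $s$-divergence points. If there were at most one $s$-divergence point, $\Lambda^{\mathrm c}P$ would be null.
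\end{proof}

Two divergence points supply the children required in Lemma \ref{lem-tree}, wherever the root may be.

\begin{lem}\label{lem-fork}
Let $\zeta_1\ne\zeta_2$ be $s'$-divergence points of $P$, let $0<s<s'$, and let $B\subset X$ be finite and non-empty. Every sufficiently large $c$ has the following property. For all $r>0$ and all neighborhoods $U_i$ of $\zeta_i$, there are numbers $\ell_i\ge r$ and finite $r$-separated sets $W_i\subset P\cap U_i$ $(i=1,2)$ such that
\begin{enumerate}
\item $|W_i|\ge e^{s\ell_i}$, and $\ell_i-c\le d(x,w)\le\ell_i$ for all $x\in B$ and $w\in W_i$;
\item for all $x\in B$ and $z\in X$, there is $i\in\{1,2\}$ with $\gp zwx\le c$ for all $w\in W_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be the diameter of $B$. Take $c\ge2D+1$ so large that $\gp{w_1}{w_2}x\le c-\delta$ whenever $x\in B$ and $w_i$ is close enough to $\zeta_i$. Shrink the $U_i$ so that this holds for all $w_i\in U_i$. By (H1), $\gp z{w_1}x$ and $\gp z{w_2}x$ cannot both exceed $c$. So (2) holds for any choice of $W_i\subset U_i$.

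Fix $x_0\in B$ and $s<s''<s'$. By divergence, for infinitely many integers $j$ the finite set
$$\{w\in P\cap U_i:\ j-1<d(x_0,w)\le j\}$$
has at least $e^{s''j}$ points. Let $W_i$ be a maximal $r$-separated subset of it, and put $\ell_i=j+D$. All $r$-balls centered on the orbit containing $P$ contain the same finite number $N$ of points of that orbit. So $|W_i|\ge e^{s''j}/N$. If $j$ is large, then $\ell_i\ge r$ and (1) holds.
\end{proof}

We record the theorem of Bishop and Jones, since its proof is now immediate and will be reused.

\begin{cor}\label{cor-BJ}
Suppose that the action is non-elementary. For $0<s<\omega_G$, every limit point is an $s$-divergence point of $Go$. Moreover, $\HD(\uG)=\HD(\cG)=\omega_G/\ep$.
\end{cor}

\begin{proof}
For $0<s<\omega_G$, the set of $s$-divergence points of $Go$ is closed and $G$-invariant, and is non-empty by compactness of $\bX$. It contains $\pG$ by (F1). For $s>\omega_G$ it is empty, so $\HD(\cG)\le\omega_G/\ep$ by Lemma \ref{lem-cover}.

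Let $0<s<s'<\omega_G$. Apply Lemma \ref{lem-fork} to two limit points, with $P=Go$, $B=\{o\}$, $c\ge\delta$ and $r=11c$. Build a tree with root $o$ as follows. Given a vertex $v=go$, choose $i$ by Lemma \ref{lem-fork}(2) for $z=g^{-1}o$, and put $W(v)=gW_i$ and $\ell(v)=\ell_i$. Lemma \ref{lem-tree} applies with $c_n=c$. It gives $\HD(\partial\TT)\ge s/\ep$, and $\partial\TT\subset\uG$ by part (2) of that lemma. Let $s\to\omega_G$.
\end{proof}

\section{Hausdorff dimension of non-conical points: the general formula}\label{sec-nc}

\subsection{Proof of Theorem \ref{thm-formula}}
Since $\ncG\subset\Lambda_RG$, one inequality is clear. Suppose that it is strict, and choose $s,s'$ with
$$\HD(\ncG)<s/\ep<s'/\ep<\inf_R\HD(\Lambda_RG).$$
Then $\HD(\Lambda_RG\cap\cG)>s'/\ep$ for every $R$. We reach a contradiction by constructing a subset of $\ncG$ of dimension at least $s/\ep$.

\medskip
\noindent\textbf{Step 1. Loops far from the orbit.}
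We claim that for each $k\ge1$ there are $x_k\in X$ and $P_k\subset Gx_k$ such that $P_k$ has two $s'$-divergence points, and every geodesic from $x_k$ to a point of $P_k$ is at distance at least $k$ from $Go$.

For $x\in X$, let $P(x)$ be the set of $y\in Gx$ such that every geodesic $[x,y]$ is at distance at least $k$ from $Go$. Let $Q\subset X$ be countable and dense, and put $R=k+2\delta+2$. Take $\xi\in\Lambda_RG\cap\cG$. After discarding an initial segment, some ray $\sigma$ ending at $\xi$ has $d(\sigma,Go)\ge R-1$. As $\xi$ is conical and $X$ is proper, there are times $\tau_i\to\infty$ such that the images of the points $\sigma(\tau_i)$ in $X/G$ are pairwise within $1/2$. Choose $x\in Q$ within $1/2$ of $\sigma(\tau_1)$, and then $y_i\in Gx$ within $1$ of $\sigma(\tau_i)$. Quadrilaterals are $2\delta$-slim, so any geodesic $[x,y_i]$ lies in $N_{2\delta+1}(\sigma)$. Thus $y_i\in P(x)$, and $\xi\in\Lambda^{\mathrm c}P(x)$. We have shown that
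$$\Lambda_RG\cap\cG\subset\bigcup_{x\in Q}\Lambda^{\mathrm c}P(x).$$
Some set in this countable union has dimension greater than $s'/\ep$, and Lemma \ref{lem-cover} proves the claim.

\medskip
\noindent\textbf{Step 2. Joining the base points.}
Translate each pair $(x_k,P_k)$ by an element of $G$ so that $d(o,x_k)=d(Go,x_k)\ge k$. Pass to a subsequence and re-index so that $x_k$ converges in $\pX$. The claim of Step 1 remains true, and $\gp{x_{k-1}}{x_k}o\to\infty$. Put $x_0=x_1$. For every $g\in G$ we have $d(go,x_j)\ge d(o,x_j)$, so
$$d(go,[x_{k-1},x_k])\ge\gp{x_{k-1}}{x_k}{go}\ge\gp{x_{k-1}}{x_k}o.$$
Let $B_k=\{x_{k-1},x_k\}$ and $R_k=\min\{k,\gp{x_{k-1}}{x_k}o\}-\delta$. Then $R_k\to\infty$, and since triangles are $\delta$-slim,
\begin{equation}\label{eq-far}
d([x,y],Go)\ge R_k\qquad\text{for all }x\in B_k,\ y\in P_k.
\end{equation}

\noindent\textbf{Step 3. The tree.}
Choose constants $\delta\le C_1\le C_2\le\cdots$ such that Lemma \ref{lem-fork} holds for $P_k$ and $B_k$ with $c=C_k$. Having fixed all of them, apply that lemma with $r=11C_{k+1}$ to obtain sets $W_{k,i}\subset P_k$ and numbers $\ell_{k,i}$. Let $k(n)$ be a slow sequence for $M_k=\ell_{k,1}+\ell_{k,2}+d(o,x_k)$, and put $c_n=C_{k(n)}$. Note that $c_{n+1}\le C_{k(n)+1}$.

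We build a tree with root $p=x_1$ in which each vertex of generation $n$ has the form $v=gx$, with $g\in G$ and $x\in B_{k(n)}$. Given such a vertex, choose $i$ by Lemma \ref{lem-fork}(2) for $x$ and $z=g^{-1}p$, and put
$$W(v)=gW_{k(n),i},\qquad\ell(v)=\ell_{k(n),i}.$$
The children lie in $Gx_{k(n)}$ and $x_{k(n)}\in B_{k(n+1)}$, so the construction continues. The hypotheses of Lemma \ref{lem-tree} hold, and so $\HD(\partial\TT)\ge s/\ep$.

Let $(v_n)$ be a branch with limit $\xi$. We have $d(v_{n+1},Go)=d(o,x_{k(n)})=o(n)$, while $d(p,v_{n+1})>n$. So the points of $Go$ nearest to the $v_{n+1}$ also tend to $\xi$, and $\xi\in\pG$. By \eqref{eq-far} and Lemma \ref{lem-tree}(2), a ray $\sigma$ from $p$ to $\xi$ satisfies $d(\sigma(t),Go)\ge R_{k(n)}-3\delta$ for $t\in[t_n,t_{n+1}]$. This bound tends to infinity. Hence $\partial\TT\subset\ncG$, which is the desired contradiction. \qed

\subsection{Normal subgroups}

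\begin{proof}[Proof of Theorem \ref{thm-normal}]
The set $\pG$ is non-empty, closed and $\Gamma$-invariant, so $\pG=\Lambda\Gamma$ by (F1). In particular $G$ is non-elementary. For $r\in\mathbb N$, let $E_r$ be the set of endpoints of rays contained in $N_r(Go)$, so that $\uG=\bigcup_rE_r$.

Fix $r$ and $R$. Since $\Gamma$ acts properly and $G$ has infinite index, some $\gamma\in\Gamma$ has $d(\gamma o,Go)\ge R+r$. By normality $\gamma N_r(Go)=N_r(G\gamma o)$, and this set is at distance at least $R$ from $Go$. Thus $\gamma E_r\subset\Lambda_RG$, and $\HD(\Lambda_RG)\ge\HD(E_r)$. Theorem \ref{thm-formula} and Corollary \ref{cor-BJ} now give
$$\HD(\ncG)\ge\HD(\uG)=\HD(\cG)=\omega_G/\ep.$$
As $\Lambda\Gamma=\cG\cup\ncG$, it follows that $\HD(\ncG)=\HD(\Lambda\Gamma)$. In the finite volume case $\Lambda\Gamma=\pX$.
\end{proof}

\begin{rem}
The assumption that $\Gamma$ is non-elementary, implicit in \cite[Theorem 1.4]{MY}, is needed. A cyclic subgroup of a rank two parabolic group of $\Hyp^3$ has critical exponent $1/2$ and only one limit point.
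\end{rem}

\section{Hausdorff dimension of non-conical points: amenable quotients}\label{sec-amenable}

\subsection{Setup}
Either $X=\Hyp^{m+1}$ and $h=m$, or $X$ is the $d$-regular tree, $G$ acts freely and $h=\log(d-1)$. In both cases $\HD(\pX)=h$. Put $M=X/G$, and identify functions and sets on $M$ with their lifts to $X$. In the case of a tree, all points considered are vertices, volume is counting measure, and $|\nabla f|(x)$ is the mean of $|f(x)-f(y)|$ over the $d$ neighbors $y$ of $x$.

If $M$ is amenable, there are compactly supported Lipschitz functions $f_j\ge0$ on $M$ with
\begin{equation}\label{eq-folner}
\int_Mf_j=1,\qquad\int_M|\nabla f_j|\to0.
\end{equation}
Indeed, normalize the indicator functions of sets with small isoperimetric ratio, after making them Lipschitz in a thin collar when $X=\Hyp^{m+1}$. We use only \eqref{eq-folner} and $\vol M=\infty$.

For a positive integer $T$, let $\nu_x$ be the uniform probability measure on the sphere of radius $T$ about $x\in X$. There is $C\ge1$, independent of $T$, such that
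\begin{equation}\label{eq-cone}
\nu_x\{w:\gp zwx\ge t\}\le Ce^{-ht}\qquad(x,z\in X,\ t\ge0).
\end{equation}
For trees this is clear. In $\Hyp^{m+1}$, the law of cosines shows that the angle $\theta$ at $x$ between $z$ and $w$ satisfies $\sin(\theta/2)\le e^{-\gp zwx}$, which gives \eqref{eq-cone}.

The measure $d\nu_x(y)\,dx$ on pairs of points of $M$ is symmetric, and
\begin{equation}\label{eq-grad}
\int_M\int|f(x)-f(y)|\,d\nu_x(y)\,dx\le T\int_M|\nabla f|
\end{equation}
for Lipschitz $f$. Both facts follow from the invariance of the Liouville measure under the geodesic flow and under reversal of vectors; for \eqref{eq-grad}, integrate $|\nabla f|$ along the segment from $x$ to $y$. In a regular graph, use instead the uniform measure on non-backtracking paths of length $T$. It is invariant under reversal, and each edge of the path is uniformly distributed.

\subsection{Pruning a F{\o}lner set}

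\begin{lem}\label{lem-prune}
Suppose that $\vol M=\infty$ and that \eqref{eq-folner} holds. For all $R$ and $T$ there is a non-empty $G$-invariant Borel set $Y\subset X$ such that $d(\cdot,Go)$ is bounded and at least $R$ on $Y$, and $\nu_y(Y)\ge1/4$ for every $y\in Y$.
\end{lem}

\begin{proof}
Any vague limit of the measures $f_j\,dx$ is finite and has zero gradient in the sense of distributions. It is thus a constant multiple of the volume, and so it vanishes. Hence the integral of $f_j$ over any compact set tends to $0$. Multiply $f_j$ by the cutoff function $\min\{1,\max\{0,d(\cdot,Go)-R\}\}$. For large $j$ we obtain a compactly supported $f\ge0$ that vanishes on $N_R(Go)$ and satisfies
\begin{equation}\label{eq-small}
T\int_M|\nabla f|<\frac12\int_Mf.
\end{equation}

For a Borel set $F\subset M$ of finite volume, put $e(F)=\int_F\nu_x(F)\,dx\le\vol F$. By symmetry, the left side of \eqref{eq-grad} for the indicator function of $F$ equals $2(\vol F-e(F))$. Both $\int_Mf$ and the left side of \eqref{eq-grad} for $f$ are the integrals over $t>0$ of the same quantities for the indicator function of $\{f>t\}$. By \eqref{eq-grad} and \eqref{eq-small}, one of these level sets $F_0$ has $2(\vol F_0-e(F_0))<\frac12\vol F_0$. That is,
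$$e(F_0)>\tfrac34\vol F_0>0.$$

Define $F_{j+1}=\{x\in F_j:\nu_x(F_j)\ge1/4\}$ and $Y=\bigcap_jF_j$. A pair counted in $e(F_j)$ but not in $e(F_{j+1})$ has a point in $F_j\setminus F_{j+1}$. So by symmetry,
$$e(F_j)-e(F_{j+1})\le2\int_{F_j\setminus F_{j+1}}\nu_x(F_j)\,dx\le\tfrac12\vol(F_j\setminus F_{j+1}).$$
Summing, we get $\vol F_j\ge e(F_j)\ge\frac14\vol F_0$ for all $j$. Hence $Y$ has positive volume. For $y\in Y$ we have $\nu_y(Y)=\lim_j\nu_y(F_j)\ge1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-amenable}]
Let $0<s<h$ and $R\ge0$. By Theorem \ref{thm-formula}, it suffices to show that $\HD(\Lambda_RG)\ge s$. Choose $c\ge\delta$ with $Ce^{-hc}\le1/8$, and then an integer $T\ge6c$ with $e^{h(T-6c)}\ge8Ce^{sT}$. Let $Y$ be given by Lemma \ref{lem-prune} for $R+T+3\delta$ and $T$, and fix $p\in Y$.

For $v\in Y$, the set
$$E(v)=\{w\in Y:\ d(v,w)=T,\ \gp pwv\le c\}$$
has $\nu_v$-measure at least $1/4-1/8=1/8$, by \eqref{eq-cone}. Let $W(v)$ be a maximal $11c$-separated subset of $E(v)$. Every $w'\in E(v)$ is within $11c$ of some $w\in W(v)$, and then $\gp w{w'}v\ge T-6c$. Using \eqref{eq-cone} again, we get $1/8\le|W(v)|\,Ce^{-h(T-6c)}$. So $|W(v)|\ge e^{sT}$.

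The sets $W(v)$ define a tree with root $p$, to which Lemma \ref{lem-tree} applies with $c_n=c$ and $\ell=T$. Thus $\HD(\partial\TT)\ge s$, and every ray from $p$ to $\partial\TT$ stays within $T+3\delta$ of $Y$. Along such a ray the distance to $Go$ is bounded and at least $R$. Hence $\partial\TT\subset\Lambda_RG$.
\end{proof}

\subsection{Kleinian groups}
We quote two classical results.
\begin{itemize}
\item (Sullivan \cite{Sul}.) If $G<\isom(\Hyp^{m+1})$ is discrete and torsion-free with $\omega_G\ge m/2$, then the bottom of the spectrum of the Laplacian on $\Hyp^{m+1}/G$ is $\lambda_0=\omega_G(m-\omega_G)$.
\item (Bishop--Jones \cite{BJ}.) The limit set of a finitely generated geometrically infinite Kleinian group has Hausdorff dimension $2$.
\end{itemize}

\begin{cor}\label{cor-full}
Let $G<\isom(\Hyp^{m+1})$ be discrete and torsion-free, of infinite covolume, with $\HD(\pG)=m$. Then $\HD(\ncG)=m$.
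\end{cor}

\begin{proof}
By Corollary \ref{cor-BJ}, $\HD(\cG)=\omega_G\le m$. If $\omega_G<m$, the conclusion follows from $\pG=\cG\cup\ncG$. If $\omega_G=m$, then $\lambda_0=0$. So there are smooth compactly supported functions $\phi_j$ on $M$ with $\|\phi_j\|_2=1$ and $\|\nabla\phi_j\|_2\to0$. By the Cauchy--Schwarz inequality, $f_j=\phi_j^2$ satisfies \eqref{eq-folner}, and the proof of Theorem \ref{thm-amenable} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-kleinian}]
Passing to a subgroup of finite index preserves the hypotheses and changes neither $\pG$ nor $\ncG$. By Selberg's lemma we may thus assume that $G$ is torsion-free and orientation preserving. Lattices are geometrically finite, so $G$ has infinite covolume. By the theorem of Bishop and Jones, $\HD(\pG)=2$. Apply Corollary \ref{cor-full}.
\end{proof}

\section{Hausdorff dimension of Myrberg limit sets}\label{sec-myrberg}

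In this section the action of $G$ on $X$ is non-elementary. We need two elementary properties of Myrberg points.

\begin{lem}\label{lem-myrberg}
\begin{enumerate}
\item The set $\mG$ is dense in $\pG$.
\item Let $\zeta\in\mG$ and $\xi\in\pG$. Suppose that there are $h_n\in G$ such that $h_n\xi\to\zeta$ and the points $h_no$ do not accumulate at $\zeta$. Then $\xi\in\mG$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For open sets $U,V\subset\bX$ meeting $\pG$, let $O(U,V)$ be the set of $\xi\in\pG$ such that $go\in U$ and $g\xi\in V$ for some $g\in G$. It is open in $\pG$. To see that it is dense, let $U'$ be another open set meeting $\pG$. By (F1) and (F2), there are a loxodromic element $h$ with $(h^+,h^-)\in U\times U'$ and a point $b\in V\cap\pG$ other than $h^+$. For large $n$ we have $h^no\in U$ and $h^{-n}b\in U'$, so $h^{-n}b\in O(U,V)\cap U'$. Now let $U,V$ range over a countable basis. The intersection of the sets $O(U,V)$ consists of Myrberg points, and it is dense by Baire's theorem.

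(2) Given distinct $a,b\in\pG$, take distinct elements $g_j$ with $g_jo\to a$ and $g_j\zeta\to b$. By (F3), we may assume that $g_j\to a$ locally uniformly away from one point of $\pX$. That point must be $\zeta$, because $b\ne a$. Hence $g_jh_no\to a$ as $j\to\infty$, uniformly in $n$. Since $g_jh_n\xi\to g_j\zeta$ as $n\to\infty$, we can choose $n(j)$ with $g_jh_{n(j)}\xi\to b$. The elements $g_jh_{n(j)}$ show that $\xi\in\mG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-myrberg}]
Myrberg points are conical: if $g_n(o,\xi)\to(a,b)$ with $a\ne b$ in $\pG$, then the rays $g_n[o,\xi)$ pass within a bounded distance of $o$. In view of Corollary \ref{cor-BJ}, it remains to prove that $\HD(\mG)\ge s/\ep$ whenever $0<s<s'<\omega_G$.

Choose distinct $\zeta_1,\zeta_2\in\mG$. They are $s'$-divergence points of $Go$ by Corollary \ref{cor-BJ}. Let $c\ge\delta$ be as in Lemma \ref{lem-fork} for $P=Go$ and $B=\{o\}$. For each $k\ge1$, apply that lemma with $r=11c+k$ and with neighborhoods $U_{k,i}$ that shrink to $\zeta_i$ as $k\to\infty$. We obtain sets $W_{k,i}$ and numbers $\ell_{k,i}$. Let $k(n)$ be a slow sequence for $M_k=\ell_{k,1}+\ell_{k,2}$.

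Build a tree with root $o$ as in Corollary \ref{cor-BJ}, using the sets $W_{k(n),i}$ and the numbers $\ell_{k(n),i}$ at generation $n$. Lemma \ref{lem-tree} applies with $c_n=c$, so $\HD(\partial\TT)\ge s/\ep$.

Let $v_n=g_no$ be a branch with limit $\xi\in\pG$, and put $w_n=g_n^{-1}v_{n+1}\in W_{k(n),1}\cup W_{k(n),2}$. Restrict $n$ to a subsequence along which $w_n$ tends to one point $\zeta\in\{\zeta_1,\zeta_2\}$. Since $\gp{g_n^{-1}o}{w_n}o\le c$, the points $g_n^{-1}o$ do not accumulate at $\zeta$. On the other hand, Lemma \ref{lem-tree}(1) and \eqref{eq-step} give
$$\gp{w_n}{g_n^{-1}\xi}o=\gp{v_{n+1}}\xi{v_n}\ge\gp{v_{n+1}}\xi o-d(o,v_n)\ge\ell(v_n)-5c\to\infty.$$
So $g_n^{-1}\xi\to\zeta$, and $\xi\in\mG$ by Lemma \ref{lem-myrberg}(2). Thus $\partial\TT\subset\mG$.
\end{proof}

\begin{rem}
By (T3) and Lemma \ref{lem-tree}(2), the rays just constructed satisfy $d(\sigma(t),Go)=o(t)$. The proof therefore also gives the dimension of the set of sublinearly conical Myrberg points studied in \cite{Choi}.
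\end{rem}

\begin{thebibliography}{DSU17}

\bibitem[BJ97]{BJ} C.~J. Bishop and P.~W. Jones, \emph{Hausdorff dimension and Kleinian groups}, Acta Math. \textbf{179} (1997), 1--39.

\bibitem[BH99]{BH} M.~R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Cho25]{Choi} I. Choi, \emph{Hausdorff dimension of sublinearly conical Myrberg limit set}, arXiv:2512.02829.

\bibitem[DSU17]{DSU} T. Das, D. Simmons and M. Urba\'nski, \emph{Geometry and dynamics in Gromov hyperbolic metric spaces}, Math. Surveys Monogr. 218, Amer. Math. Soc., 2017.

\bibitem[Die17]{Die} R. Diestel, \emph{Graph theory}, 5th ed., Springer, 2017.

\bibitem[FM20]{FM20} K. Falk and K. Matsuzaki, \emph{On horospheric limit sets of Kleinian groups}, J. Fractal Geom. \textbf{7} (2020); arXiv:1806.01205.

\bibitem[FM01]{FM01} J.~L. Fern\'andez and M.~V. Meli\'an, \emph{Escaping geodesics of Riemannian surfaces}, Acta Math. \textbf{187} (2001), 213--236.

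\bibitem[GH90]{GH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.

\bibitem[G\"on08]{Gon} Z. G\"onye, \emph{Dimension of escaping geodesics}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5589--5602.

\bibitem[KL20]{KL} M. Kapovich and B. Liu, \emph{Hausdorff dimension of non-conical limit sets}, Trans. Amer. Math. Soc. \textbf{373} (2020), 7207--7224.

\bibitem[MY25]{MY} M. Mj and W. Yang, \emph{Hausdorff dimension of non-conical and Myrberg limit sets}, arXiv:2506.04955.

\bibitem[Pau97]{Pau} F. Paulin, \emph{On the critical exponent of a discrete group of hyperbolic isometries}, Differential Geom. Appl. \textbf{7} (1997), 231--236.

\bibitem[RV23]{RV} F. Riquelme and A. Velozo, \emph{On the Hausdorff dimension of geodesics that diverge on average}, arXiv:2308.05894.

\bibitem[Sul87]{Sul} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. \textbf{25} (1987), 327--351.

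\bibitem[Tuk94]{Tuk} P. Tukia, \emph{Convergence groups and Gromov's metric hyperbolic spaces}, New Zealand J. Math. \textbf{23} (1994), 157--187.

\bibitem[YY26]{YY} C. Yang and W. Yang, \emph{Two characterizations of geometrically infinite actions on Gromov hyperbolic spaces}, arXiv:2602.19529.

\end{thebibliography}

\end{document}
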